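\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}[1]{\mathcal{T}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}

\begin{document}

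\title{The Contractive Representations of Nest Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every contractive representation of a nest algebra on separable
Hilbert space is completely contractive, and so dilates to a $*$-representation
of $B(\Hs)$. No weak$^*$ continuity is assumed. This settles the question for
the infinite upper triangular operators, and applies to every quotient of a
nest algebra.
\end{abstract}

\maketitle

\section{Introduction}

A contractive representation of the algebra $T_N$ of $N\times N$ upper
triangular matrices amounts to a chain of $N-1$ Hilbert space contractions.
McAsey and Muhly \cite{MM} showed that it can always be dilated to a
$*$-representation of the full matrix algebra. By Arveson's dilation theorem
\cite{A1}, this says that it is \textit{completely contractive}: it remains
contractive when applied entrywise to matrices over $T_N$. One would like to
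say the same of the upper triangular operators on $\ell^2(\NN)$. Paulsen,
Power, and Ward \cite{PPW} proved it for the weak$^*$ continuous
representations of this, and of every other, nest algebra. However, that leaves
out all the representations which annihilate the compact operators. Whether
continuity can be dropped has remained open, and Juschenko \cite{J} singles out
the infinite upper triangular operators as a case of particular interest.

In this paper we shall remove the continuity hypothesis for all nest algebras
on separable Hilbert space (Theorem~\ref{main}). The main tool is a splitting
theorem, which shows that a representation dilates to the sum of a
$*$-representation and a representation that ignores operators of negligible
Hilbert--Schmidt density (Theorem~\ref{null}). It depends on the solution of the
Kadison--Singer Problem by Marcus, Spielman, and Srivastava \cite{MSS}. Our
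starting point was Orr's use of that solution to find the maximal ideals of nest
algebras \cite{O}. The quotients by these ideals, and by all other closed
ideals, are covered by our result (Corollary~\ref{quotients}).

The question goes back to the work of Foia\c{s} and Suciu on logmodular function
algebras \cite{FS}. In the noncommutative setting, Paulsen and Raghupathi
\cite{PR} showed that a $2$-contractive representation of a logmodular algebra
extends to a positive map, and Juschenko \cite{J} settled the case of logmodular
algebras of matrices. We shall borrow several devices from elsewhere:
Lindenstrauss's linearization by invariant means \cite{Li}, Hoffman's
perturbation of weights \cite{H}, the maximal dilations of Dritschel and
McCullough \cite{DM}, Schur's algorithm, Carleson's stopping times \cite{C}, and
averaging over grids in the manner of Nazarov, Treil, and Volberg \cite{NTV}.

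We recall some terminology; see \cite{D2} for background. A \textit{nest} $\N$
is a complete chain of projections on a separable Hilbert space $\Hs$, and
$\T{\N}$ is the algebra of operators which leave their ranges invariant. The
minimal nonzero differences of members of $\N$ are its \textit{atoms}. We write
$P_a$ for their sum and $P_c=1-P_a$, and call $\N$ \textit{atomic} if $P_c=0$.

Representations are unital and act on Hilbert spaces of any dimension. If $a$ is
a matrix over a unital operator algebra $A$, let
\[
 \kappa(a):=\sup\{\|\rho(a)\| : \rho\text{ is a contractive representation of }A\}.
\]
We must show that $\kappa(a)=\|a\|$. The norm $\kappa$ is submultiplicative, and
$\|a\|\le\kappa(a)\le n\|a\|$ on $M_n(A)$. It is not increased by contractive
homomorphisms, unital or not. A contractive representation is a
$*$-representation on $A\cap A^*$. So $\kappa(a)=\|a\|$ for matrices over
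$A\cap A^*$, and $\kappa(\sum G_taG_t')=\max\kappa(G_taG_t')$ for finite
orthogonal families of projections $(G_t)$, $(G_t')$ in $M_n(A\cap A^*)$.

A contractive representation on $\K$ is \textit{maximal} if $\K$ reduces every
contractive representation which dilates it. Applying \cite{DM} to $A$ with the
matrix norms $\kappa$, we see that every contractive representation dilates to a
maximal one.

Finally, we need two results from \cite{MSS}, both of which pass from matrices
to operators on $\ell^2$ by the usual compactness argument.
\begin{itemize}
\item[(KS1)] For each $\e>0$ there is an $r$ such that, if $x$ has zero diagonal,
there are diagonal projections $F_1,\dots,F_r$ with sum $1$ and
$\|F_jxF_j\|\le\e\|x\|$.
\item[(KS2)] If a projection $e$ has diagonal entries at most $\delta$, then for
each $r$ there are diagonal projections $F_1,\dots,F_r$ with sum $1$ and
$\|eF_je\|\le(r^{-1/2}+\delta^{1/2})^2$.
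\end{itemize}

\section{Examples}

We begin with one algebra for which the problem is easy and one which shows the
difficulty.

\begin{example}
Suppose $A\cap A^*$ contains isometries $v_1,v_2,\dots$ with orthogonal ranges,
as happens for a nest of uniform infinite multiplicity. For $a\in M_n(A)$ put
$\tilde a=\sum v_ia_{ij}v_j^*\in A$. The $\rho(v_i)$ are again isometries with
orthogonal ranges, so
$\|\rho(a)\|=\|\rho(\tilde a)\|\le\|\tilde a\|=\|a\|$. There is room to store
the whole matrix in a single element.
\end{example}

\begin{example}
Compression to consecutive blocks of lengths $1,2,3,\dots$ maps the upper
triangular operators on $\ell^2(\NN)$ onto $\prod_NT_N$. This algebra maps in
turn into a tracial ultraproduct of matrix algebras, where every isometry is
unitary and so there is no such room. The finite-dimensional theorem does not
apply either, since a representation of the product may vanish on every factor.
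\end{example}

The proof will combine these two situations. The Kadison--Singer theorem
provides room for operators of small density. We shall then divide a general
operator according to the distances of its entries from the diagonal, into
pieces which either have small density or involve a bounded range of scales.

\section{Positive Extensions}

A closed unital subalgebra $A$ of a C$^*$-algebra $B$ has \textit{factorization}
if each positive invertible element of $B$ is $g^*g$ with $g,g^{-1}\in A$.
Taking inverses shows that $A^*$ then has factorization too.

Most of the work takes place in one algebra. Let $\B$ consist of the bounded
sequences of operators on $\ell^2(\ZZ)$, let $\A$ and $\D$ be its upper
triangular and diagonal subalgebras, and let $\Delta$ be the expectation onto
$\D$. The algebra $\A$ has factorization \cite{A2,La}. We regard elements of
$\B$ as matrices indexed by countably many copies of $\ZZ$, and an
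\textit{interval} means a finite interval in one copy. The \textit{length} of
the entry in row $i$ and column $l$ is $l-i$. The shift $S\in\A$ sends $e_l$ to
$e_{l-1}$ in every copy. Renumbering the copies identifies $\ell^\infty(\A)$
with $\A$.

\begin{lemma}\label{extension}
Let $A\subseteq B$ have factorization, and let $D\subseteq A$ be a unital
abelian C$^*$-algebra generated by its projections. Every contractive
representation $\rho$ of $A$ extends to a positive $D$-bimodule map $\Phi$ on
$B$.
\end{lemma}

\begin{proof}
If $g,k$ are invertible in $A$ and $g^*g\le k^*k$, then $\|gk^{-1}\|\le1$, so
$\rho(g)^*\rho(g)\le\rho(k)^*\rho(k)$. Hence $Q(g^*g):=\rho(g)^*\rho(g)$ defines
an order-preserving, positively homogeneous map on the positive invertibles, and
$Q(k^*wk)=\rho(k)^*Q(w)\rho(k)$.

For self-adjoint $u$, let $\Psi(u)$ be the weak limit of $(Q(1+tu)-1)/t$ along a
fixed ultrafilter as $t\downarrow0$. Then $\Psi$ preserves order. Changing
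$1+tu$ by $O(t^2)$ changes its image under $Q$ by $O(t^2)$. Taking $k=1+ta$ with
$a\in A$, and then $k=v$ unitary in $D$, we get
\[
 \Psi(u+a+a^*)=\Psi(u)+\rho(a)+\rho(a)^*,\qquad
 \Psi(v^*uv)=\rho(v)^*\Psi(u)\rho(v).
\]
In particular $\|\Psi(y+u)-\Psi(y)\|\le\|u\|$. Translations of $B_{sa}$ and
conjugations by unitaries of $D$ generate a solvable group, so $B_{sa}$ carries
a mean invariant under both. Let $\Phi(u)$ be the mean over $y$ of
$\Psi(y+u)-\Psi(y)$. This is additive, bounded, and positive. Its complex linear
extension extends $\rho$ and intertwines conjugation by $v$ with conjugation by
$\rho(v)$.

Let $F\in A$ be any projection. By positivity, $\Phi$ maps $FBF$ and
$F^\perp BF^\perp$ into the corresponding corners for $\rho(F)$. If $y=y^*$ is
off-diagonal, then $\pm y\le\|y\|(tF+t^{-1}F^\perp)$ for all $t>0$, so $\Phi(y)$
is off-diagonal. Thus
\begin{equation}\label{symmetry}
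 \Phi(sxs)=\rho(s)\Phi(x)\rho(s)\qquad\text{for }s=2F-1 .
\end{equation}
Whenever $\Phi$ also intertwines conjugation by $iF+F^\perp$, it respects all
four corners, and so is a bimodule map over $F$. This applies to every
projection in $D$.
\end{proof}

Given $\rho$ on $\K$ and a positive extension $\Phi$, give the algebraic tensor
product $B\otimes\K$ the Hermitian form
\[
 [x\otimes\xi,y\otimes\eta]:=\ip{\Phi(y^*x)\xi}{\eta},
\]
and let $L$ be the quotient by its radical. The form is positive on elementary
tensors, but is not yet known to be positive on $L$. The algebra $B$ acts on the
left, with $[xv,v']=[v,x^*v']$. We identify $\K$ with $1\otimes\K$ and put
$P(x\otimes\xi):=\Phi(x)\xi$, so that $[v,\eta]=\ip{Pv}{\eta}$. Let $L_-$ and
$L_+$ be the kernels of $P$ in $A\otimes\K$ and $A^*\otimes\K$. Since $\rho$ is
multiplicative,
\begin{equation}\label{markov}
 A\otimes\K\perp L_+\qquad\text{and}\qquad A^*\otimes\K\perp L_- .
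\end{equation}

\begin{lemma}\label{bessel}
Let $\Phi$ be a positive $\D$-bimodule extension of a contractive representation
of $\A$. Let $\theta$ act on each copy of $\ZZ$ as a positive power of $S$, and
put $L_0:=\sum_{k\in\ZZ}\theta^k\otimes\K$. Then the form is positive on
$\B\otimes\xi+L_0$ for each $\xi\in\K$. Consequently
$\Phi(x)^*\Phi(x)\le\Phi(x^*x)$ for $x\in\B$, and
$xp\otimes\xi=x\otimes\rho(p)\xi$ whenever $p=p^*\in\A$.
\end{lemma}

\begin{proof}
Let $v=x\otimes\xi+\sum_{|k|\le q}\theta^k\otimes\xi_k$. As
$\theta^kd\otimes\xi=\theta^k\otimes\rho(d)\xi$ for $d\in\D$, we may assume that
$\Delta(x\theta^{-k})=0$ for $|k|\le q$. By (KS1) there is a finite partition of
the identity into projections $F_\alpha\in\D$ with
$\|F_\alpha x\theta^{-k}F_\alpha\|\le\e$ for these $k$. After a finite
refinement, the projections $G_{\alpha k}=\theta^{-k}F_\alpha\theta^k$ are
pairwise orthogonal for each fixed $\alpha$. Subtracting
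$\sum F_\alpha xG_{\alpha k}$ from $x$ changes it by at most $(2q+1)\e$, so we
may assume that $F_\alpha xG_{\alpha k}=0$. Then
\[
 F_\alpha v=F_\alpha\Big(x+\sum_k\theta^k\Big)\otimes
 \Big(\rho\big(1-\sum_kG_{\alpha k}\big)\xi+\sum_k\rho(G_{\alpha k})\xi_k\Big)
\]
is elementary, and $[v,v]=\sum[F_\alpha v,F_\alpha v]\ge0$.

Taking $v=x\otimes\xi-\Phi(x)\xi$ gives the Schwarz inequality. Applying that to
$p+tx^*$, for small complex $t$, gives $\Phi(xp)=\Phi(x)\rho(p)$.
\end{proof}

\begin{definition}
A subspace $\V\subseteq L$ is \textit{roomy} if it is invariant under $B$ and
has the following property. For each $m\in\V$ there are arbitrarily large finite
orthogonal families of projections $F\in A$ such that, for each $F$ in the
family, $\Phi$ is a bimodule map over $F$, and $m=y\otimes\eta$ with $y=yF$ and
$\eta=\rho(F)\eta\in\V$.
\end{definition}

\begin{theorem}\label{split}
Suppose that $A\subseteq B$ has factorization, $\rho$ is maximal, and $\V$ is
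roomy. Then the closure of $P\V$ reduces $\Phi(B)$, and $\Phi$ is a
$*$-representation on it.
\end{theorem}

\begin{proof}
Put $\W:=\K+\V$. Given $w=\xi+m$ in $\W$, choose $F$ as in the definition with
$\rho(F)\xi$ small. The vector
$\rho(F^\perp)\xi+m=(F^\perp+y)\otimes(\rho(F^\perp)\xi+\eta)$ is elementary. In
the limit, $[xw,w]\ge0$ for all $x\ge0$. Thus $\W$ has a seminorm
$\|w\|=[w,w]^{1/2}$, and the form defines a positive unital map of $B$ into the
operators on its completion. Such a map has norm one. Therefore, if
\[
 |v|:=\inf\Big\{\sum\|x_k\|\|w_k\| : v=\sum x_kw_k,\ x_k\in B,\ w_k\in\W\Big\},
\]
then $|[v,v']|\le|v||v'|$ and $\|Pv\|\le|v|$ on $L$, and $|w|=\|w\|$ on $\W$.

We can also choose $F$ so that $\|Fm\|$ is small. Then $F^\perp m=u\otimes\eta$,
where $u=F^\perp y+y^*F^\perp$. So the vectors $\xi+u\otimes\eta$ with $u=u^*$
and $\eta\in\K\cap\V$ are dense in $\W$.

We claim that each $v\in\W$ has a sequence of \textit{approximants}
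$v'\in A\otimes\K$, bounded for $|\cdot|$, such that
\begin{equation}\label{approximants}
 v-v'-e\in L_+\ \text{ for some $e$ with }|e|\to0,
 \qquad |v'|^2-[v',v']\to0 .
\end{equation}
It is enough to treat $v=\xi+u\otimes\eta$, with a bound depending only on
$\|v\|$. For small $t>0$ write $1+tu=g^*g$, and put
\[
 \zeta=\rho(g)(Pv-\eta/t),\qquad v'=g^{-1}\otimes\zeta+\eta/t .
\]
Then $Pv'=Pv$ and $gv'\in\W$. Hence
$|v'|^2\le\|g^{-1}\|^2\|gv'\|^2\le(1+O(t))[v',v']$. Moreover
$(1+tu)v'=g^*\otimes\zeta+\eta/t+u\otimes\eta$, so $v-v'-tuv'$ lies in
$A^*\otimes\K$. Thus $v-v'-e\in L_+$ for $e=t(uv'-Puv')$, and
$|e|\le2t\|u\||v'|$. By \eqref{markov}, $[v',v']=[v-e,v']$, which gives
$|v'|\le(1+O(t))\|v\|$. This proves the claim.

For $v_1,v_2\in\W$ with approximants $v_1',v_2'$, \eqref{markov} shows that
$[v_1',v_2']-[v_1,v_2']$ tends to zero along the first sequence, uniformly in
the second, and symmetrically. So
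\[
 G(v_1,v_2):=\lim[v_1',v_2']=\lim[v_1,v_2']=\lim[v_1',v_2]
\]
exists and is independent of all choices. It is a sesquilinear form, with
$G(v,v)=\lim|v'|^2$, and $G(v,\xi)=\ip{Pv}{\xi}$ for $\xi\in\K$.

For $b\in A$ and $v=\xi+m$, put $\tau(b)v=\rho(b)^*\xi+b^*m$. This differs from
$b^*v$ by an element of $L_+$. Since $bv_2'\in A\otimes\K$,
\[
 |G(\tau(b)v_1,v_2)|=\lim|[v_1,bv_2']|=\lim|[v_1',bv_2']|
 \le\|b\|\,G(v_1,v_1)^{1/2}G(v_2,v_2)^{1/2}.
\]
Thus $\tau(b)$ is well defined on the Hausdorff completion of $(\W,G)$, and
$b\mapsto\tau(b)^*$ is a contractive representation dilating $\rho$. By
maximality $\tau(b)^*\xi=\rho(b)\xi$ for $\xi\in\K$. This means that
$[v,b\otimes\xi]=\ip{Pv}{\rho(b)\xi}$, that is, $\W\perp L_-$.

The same argument for $A^*$ gives $\W\perp L_+$. So by \eqref{approximants},
$\|v\|^2=\lim[v,v']=\|Pv\|^2$, and $\|v-Pv\|=0$ on $\W$. It follows that
$\Phi(x)Pm=P(xm)$ for $m\in\V$ and $x\in B$, and the theorem is proved.
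\end{proof}

\section{Null Operators}

Let $\A_0$ consist of the elements of $\A$ with finitely many nonzero entries in
each copy of $\ZZ$. For $x\in M_n(\B)$ and an interval $I$, write $x_I$ for the
compression of $x$ to $I$, and define
\[
 \nu(x):=\sup_I|I|^{-1/2}\|x_I\|_2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Clearly
$\nu(x)\le\sqrt n\|x\|$. Let $\fB:=\ell^\infty(\B)/c_0(\B)$, and let $\fA$ be
the image of $\ell^\infty(\A)$. Then $\fA$ has factorization. Since $\fB$ is a
quotient of $\ell^\infty(\B)\cong\B$, the consequences in Lemma~\ref{bessel}
hold for it, including the last one for self-adjoint $p\in\fA$.

\begin{lemma}\label{damping}
Let $X$ be a finite square matrix whose columns have norm at most $\e^{1/2}$.
For any ordering of the index set there is a contraction $g$, upper triangular
for that ordering, such that $\|Xg\|\le\e^{1/4}$ and the columns of $1-g$ have
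norm at most $\e^{1/4}$.
\end{lemma}

\begin{proof}
Write $1+\e^{-1/2}X^*X=k^*k$ with $k$ upper triangular and having positive
diagonal, and let $g=k^{-1}$. Then $g^*g+\e^{-1/2}(Xg)^*Xg=1$. Also
$k_{ll}^2\le1+\e^{1/2}$, so $\|(1-g)e_l\|^2\le2(1-g_{ll})\le\e^{1/2}$.
\end{proof}

\begin{theorem}\label{null}
Every contractive representation of $\fA$ dilates to a contractive
representation $\pi\oplus\rho_0$, where $\pi$ extends to a $*$-representation of
$\fB$, and $\rho_0$ annihilates every bounded sequence $(Z_i)$ in $\A_0$ with
$\nu(Z_i)\to0$.
\end{theorem}

\begin{proof}
Pass to a maximal dilation $\rho$, and extend it to a positive map $\Phi$ which
is a bimodule map over the diagonal. Call $p\in\fA$ \textit{null} if $p\ge0$ and
$\Delta(p)=0$. Let $\V$ be spanned by the vectors $xp\otimes\xi$ with $x\in\fB$
and $p$ null.

We first check that $\V$ is roomy. Let $p_1,\dots,p_q$ be null. Taking spectral
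projections of a lift of $\sum p_k$, we find a projection $e\in\fB$ with
$\Delta(e)=0$ and $ep_k=p_k$ for all $k$. By (KS2), for any $r$ there are
diagonal projections $F_1,\dots,F_r$ with sum $1$ and $eF_je\le e/r$. Equality
must then hold. By Lemma~\ref{bessel}, for each $j$,
\[
 xp_k\otimes\xi=r\,xp_k^{1/2}F_j\otimes\rho(F_jp_k^{1/2})\xi .
\]
The vector $\rho(F_jp_k^{1/2})\xi=F_jp_k^{1/2}\otimes\xi$ belongs to $\V$,
because $p_k^{1/2}$ is null. Using a different $j$ for each term, we can combine
a sum of $q$ terms into one elementary tensor carried by a sum of $q$ of the
$F_j$. Since $r$ is arbitrary, $\V$ is roomy. By Theorem~\ref{split},
$\Phi=\pi\oplus\Phi_0$, where $\pi$ is a $*$-representation and $\Phi_0(p)=0$
for all null $p$. Let $\rho_0$ be the restriction of $\Phi_0$ to $\fA$.

Next let $W=(W_i)\ge0$ have $\Delta(W)=0$, where each $W_i$ has finitely many
nonzero entries in each copy. We show that $\Phi_0(W)=0$. Lemma~\ref{damping}
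gives a contraction $g\in\fA$ with $W^{1/2}g=0$ and
$\Delta((1-g)^*(1-g))=0$. Put $q_k=f_k(g)$, where $f_k(z)=((1-z)/2)^{1/k}$. By
von Neumann's inequality, $\|q_k\|\le1$ and $\|q_k-q_k^*\|\to0$. Also
$W^{1/2}q_k=2^{-1/k}W^{1/2}$, and $\Delta(q_k^*q_k)=0$ because $f_k(1)=0$. A
diagonal choice of representatives gives a self-adjoint $q\in\fA$ with
$W^{1/2}q=W^{1/2}$ and $\Delta(q^2)=0$. Thus $W\le\|W\|q^2$ and $\Phi_0(W)=0$.
By the Schwarz inequality, $\Phi_0$ therefore kills every bounded sequence of
such finitely supported matrices whose columns, or whose rows, tend uniformly to
zero in norm.

Finally, let $Z\in\A_0$ with $\|Z\|\le1$ and $\nu(Z)\le\e<1$. We work in one
copy of $\ZZ$, on an interval containing the support of $Z$. Let $\gamma(l)$ be
the largest $i$ with $\sum_{i'\ge i}|Z_{i'l}|^2>\e$, or $-\infty$ if there is
none. Write $Z=X+Y$, where $Y$ consists of the entries with $i\le\gamma(l)$. The
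columns of $X$ have norm at most $\e^{1/2}$. Apply Lemma~\ref{damping} to $X$,
with an ordering for which $\gamma$ is nondecreasing. Then
\[
 Z=Z(1-g)+Xg+Yg .
\]
The first term has small columns and the second has small norm. So
$\|Yg\|\le2$, and column $l$ of $Yg$ is still supported in the rows
$i\le\gamma(l)$.

An interval $I$ contains at most $\e|I|$ of the intervals $[\gamma(l),l]$,
counted with multiplicity, since $\|Z_I\|_2^2\le\e^2|I|$. By Hall's marriage
theorem there are disjoint sets $G_l\subseteq[\gamma(l),l]$ of size
$m=\lfloor1/\e\rfloor$, one for each $l$ with $\gamma(l)$ finite. Let $c$ send
$e_l$ to $m^{-1/2}\sum_{i\in G_l}e_i$ for these $l$, and to zero otherwise. Then
$Yg=(Ygc^*)c$, both factors are upper triangular, and the rows of $c$ have norm
at most $m^{-1/2}$. Applying this decomposition to each $Z_i$ gives
$\rho_0((Z_i))=0$.
\end{proof}

\begin{corollary}\label{perturb}
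\begin{enumerate}
\item If $a\in M_n(\A_0)$ and $(a_i)$ is a bounded sequence in $M_n(\A_0)$ with
$\nu(a-a_i)\to0$, then $\kappa(a)\le\max(\|a\|,\limsup\kappa(a_i))$.
\item Let $\Sc\subseteq M_n(\A_0)$ be such that every sequence in $\Sc$,
regarded as a single element of $M_n(\A)$, has $\kappa\le c$. For each $\eta>0$
there is an $\e>0$ such that $\kappa(a)\le c+\eta$ whenever $a\in M_n(\A_0)$,
$\|a\|\le c$, and $\nu(a-a')\le\e$ for some $a'\in\Sc$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $\kappa(a)>\|a\|$. Choose $\rho_i$ and unit vectors $\xi_i$ with
$\|\rho_i(a)\xi_i\|\to\kappa(a)$. Their ultraproduct is a representation of
$\fA$ with a unit vector $\xi$. Dilate it to $\pi\oplus\rho_0$. Since
$\|\pi(a)\|\le\|a\|<\kappa(a)$ and $\|\rho_0(a)\|\le\kappa(a)$, the vector $\xi$
lies in the space of $\rho_0$. Hence $\|\rho_i(a-a_i)\xi_i\|\to0$ along the
ultrafilter, and the conclusion follows.

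(2) Otherwise we could find $a_i$, $a_i'$, and $\rho_i$ with
$\nu(a_i-a_i')\to0$ and $\|\rho_i(a_i)\|>c+\eta$. Dilate the ultraproduct of the
$\rho_i$. Then $\|\pi((a_i))\|\le c$ and
$\|\rho_0((a_i))\|=\|\rho_0((a_i'))\|\le c$, a contradiction.
\end{proof}

\section{The Main Theorems}

For strict contractions $b,c$, put $D_c=(1-c^*c)^{1/2}$ and
\[
 \phi_c(b):=c+D_{c^*}b(1+c^*b)^{-1}D_c .
\]
This M\"obius map has inverse $\phi_{-c}$, and
$\|\phi_c(b)\|\le(\|b\|+\|c\|)/(1+\|b\|\|c\|)$. Expanding in power series shows
that it is jointly Lipschitz for $\|\cdot\|_2$ on $\|b\|,\|c\|\le r<1$.

Suppose $E$ is the block diagonal compression for a partition into intervals,
$c$ is block diagonal, and $b$ is block upper triangular. Then forming
$\phi_c(b)$ commutes with $E$, and with compression to any interval which is a
union of blocks. In particular $\phi_{-Ea}(a)$ is strictly block upper
triangular whenever $a$ is upper triangular.

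\begin{lemma}\label{feedback}
Let $V$ and $W$ be isometries, and suppose that
\[
 U=\begin{pmatrix}c&D_{c^*}W^*\\ VD_c&-Vc^*W^*\end{pmatrix}
 \qquad\text{and}\qquad b'=WbV^*
\]
are matrices over $A$. Then $\|U\|\le1$, and if $\kappa(U)\kappa(b')<1$ then
$\kappa(\phi_c(b))\le\kappa(U)$.
\end{lemma}

\begin{proof}
When $V=W=1$ the matrix $U$ is unitary, so it is a contraction in general. We
have $\phi_c(b)=U_{11}+U_{12}b'(1-U_{22}b')^{-1}U_{21}$. Given $\rho$ and $\xi$,
put $\eta=(1-\rho(U_{22}b'))^{-1}\rho(U_{21})\xi$. Then $\rho(U)$ sends
$(\xi,\rho(b')\eta)$ to $(\rho(\phi_c(b))\xi,\eta)$, so
$\|\rho(\phi_c(b))\xi\|^2+\|\eta\|^2\le\kappa(U)^2\|\xi\|^2+\|\eta\|^2$.
\end{proof}

When $b$ and $c$ are supported on a subset of the indices, we apply the lemma on
that subset, and $V$ and $W$ need only be defined there. We shall also use the
following estimate. If $F_j$ are finitely many diagonal projections and each
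index is omitted by at most a fraction $\tau$ of them, then by Cauchy--Schwarz
\begin{equation}\label{average}
 \|x-\avg_jF_jxF_j\|\le2\sqrt\tau\,\|x\| .
\end{equation}

\begin{lemma}\label{shift}
For $a\in M_n(\A)$ we have $\kappa(Sa)=\kappa(a)$.
\end{lemma}

\begin{proof}
Given $\rho$, put $T=\rho(S)$. Then $D_T$ commutes with $\rho(\D)$. Writing
$x\in\A$ as $\Delta(x)+Sx'$, define a representation
\[
 \tilde\rho(x)=\begin{pmatrix}\rho(x)&0\\ D_T\rho(x')&\rho(S^*\Delta(x)S)\end{pmatrix}.
\]
It is a $*$-representation on $\D$, and $\|\tilde\rho(Sb)\|\le\|b\|$ for
$b\in\A$. Every strict contraction in $\A$ is $\phi_d(Sb)$ with $d\in\D$ and
$b\in\A$ strict contractions, so $\tilde\rho$ is contractive. Since
$\|\tilde\rho(Sa)(\xi,0)\|=\|\rho(a)\xi\|$, we get $\kappa(a)\le\kappa(Sa)$. The
reverse inequality is clear.
\end{proof}

The next lemma deals with operators which involve a bounded range of scales.

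\begin{lemma}\label{one-scale}
Let $x\in M_n(\A_0)$ be a direct sum of matrices supported on disjoint intervals
$R$. Suppose that, for some $\delta>0$, every nonzero entry in $R$ has length at
least $\delta|R|$. Then $\kappa(x)=\|x\|$.
\end{lemma}

\begin{proof}
Assume $\|x\|\le1$. We may move each $R$ to its own copy of $\ZZ$, since moving
it back is a contractive homomorphism. Fix an integer $q$. On the copy
containing $R$ put $s=\lceil\delta|R|/q\rceil$ and $\theta=S^s$, and on unused
copies put $s=1$. The entries of $S^qx$ have length at least $qs$.

Let $\rho$ be contractive, with $\Phi$, $L$, and $L_0$ as in Lemma~\ref{bessel}.
Put $T=\rho(\theta)$ and $d(\zeta)=\|\zeta\|^2-\|T^2\zeta\|^2$. Given a unit
vector $\xi\in\K^n$, there is a $k<q$ such that $\zeta=T^k\xi$ satisfies
$d(\zeta)\le2/q$. Then $y=S^qx\theta^{-k}$ is upper triangular, and
$\rho(S^qx)\xi=\rho(y)\zeta$.

By Lemma~\ref{bessel}, each $v\in L$ has an orthogonal projection $P_0v$ in the
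completion of $L_0$. Put $\Gamma(v,v')=[v,v']-\ip{P_0v}{P_0v'}$. Call $z\in\B$
\textit{banded} if it is a finite sum $\sum\theta^tc_t$, where the $c_t$ are
block diagonal for the partition into consecutive intervals of length $s$. We
claim that for every banded contraction $z$ and every $\eta\in\K$,
\begin{equation}\label{smooth}
 0\le\Gamma(z\otimes\eta,z\otimes\eta)\le3d(\eta).
\end{equation}

We work in $\B\otimes\eta+L_0$, where the form is positive. The vectors
$r_t=\theta c_t\otimes\eta-\rho(\theta c_t)\eta$ belong to $L_-$, and
$\theta^{-j}r_t\in\A^*\otimes\K$ for $j\ge2$. By \eqref{markov},
$\theta^tr_t\perp\theta^{t'}r_{t'}$ when $|t-t'|\ge2$. Since
$z\otimes\eta-\sum\theta^{t-1}r_t\in L_0$, we get
$\Gamma(z\otimes\eta,z\otimes\eta)\le3\sum\|r_t\|^2$.

Now $\sum c_t^*c_t$ is the block diagonal part of $z^*z$. Adjoin one more block
diagonal term so that $\sum c_t^*c_t=1$. This can only increase
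$\sum\|r_t\|^2$, which becomes $\|\eta\|^2-\sum\|\rho(\theta c_t)\eta\|^2$. The
elements $a_t=\theta^2c_t^*\theta^{-1}$ of $\A$ satisfy $\sum a_ta_t^*=1$ and
$\sum a_t\theta c_t=\theta^2$. The Schwarz inequality gives
$\sum\rho(a_t)\rho(a_t)^*\le1$, and so
$\|T^2\eta\|^2\le\sum\|\rho(\theta c_t)\eta\|^2$. This proves \eqref{smooth}.

Polarizing in $z$ and in $\eta$, we find that
$\Gamma(z\otimes\zeta_i,z'\otimes\zeta_l)=O(1/q)$ for banded contractions $z,z'$
and coordinates $\zeta_i,\zeta_l$ of $\zeta$. The $2n\times n$ matrix with
blocks $y$ and $D_y$ is an isometry with banded entries. For each of its rows
$(z_l)$, form $v=\sum z_l\otimes\zeta_l$. The numbers $[v,v]$ add up to
$\|\zeta\|^2$, and $[v,v]\ge\|P_0v\|^2-O(1/q)\ge\|Pv\|^2-O(1/q)$. Hence
$\|\rho(y)\zeta\|^2\le1+O(1/q)$, with a constant depending only on $n$. By
Lemma~\ref{shift}, $\kappa(x)=\kappa(S^qx)\le1+O(1/q)$ for every $q$.
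\end{proof}

We can now add a part of small density. It is essential that the constants in
the following lemma do not depend on $\delta$.

\begin{lemma}\label{far}
Given $n$ and $r_1<1$, there are $\e_0>0$, $p_0\in\NN$, and $r_2<1$ with the
following property. Partition each copy of $\ZZ$ into intervals, called cells,
of length at least $5$, so that the lengths of any $p_0+2$ consecutive cells are
within a factor $4$ of each other. Let $E$ be the block diagonal compression to
the cells. Suppose $x\in M_n(\A_0)$ has $\|x\|\le r_1$, and
\begin{enumerate}
\item for some $\delta>0$, every nonzero entry has length at least $\delta$
times that of the cell containing its column;
\item $\|(x-Ex)_I\|_2^2\le\e_0|I|$ for every interval $I$ which is a union of
cells.
\end{enumerate}
Then $\kappa(x)\le r_2$.
\end{lemma}

\begin{proof}
Fix $r_1<r'<1$, put $r_2=(1+r')/2$, and choose $p_0$ with
$2n/\sqrt{p_0}\le r_2-r'$. Let $F$ omit every $p_0$-th cell. There are $p_0$
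such choices, so by \eqref{average} it is enough to show that $\kappa(y)\le1$
for $y=FxF/r'$.

The set $F$ consists of runs of $p_0-1$ cells. In each copy we need consider
only finitely many runs. Let $c$ be the block diagonal compression of $y$ to the
runs, and put $b=\phi_{-c}(y)$. Then $\|b\|\le r''$ for some $r''<1$ depending
only on $r_1/r'$.

Divide each omitted cell into five nearly equal intervals. For a run $R$, let
$R^-$ be the fourth part of the omitted cell on its left, and $R^+$ the second
part of the omitted cell on its right. With $n'=40p_0n$, choose isometries $V$
and $W$ which carry each $\ell^2(R)\otimes\mathbb C^n$ into
$\ell^2(R^-)\otimes\mathbb C^{n'}$ and $\ell^2(R^+)\otimes\mathbb C^{n'}$
respectively. Form $U$ and $b'$ as in Lemma~\ref{feedback}. Both are upper
triangular. The matrix $U$ is a direct sum over the disjoint intervals
stretching from $R^-$ to $R^+$. By (1) it satisfies the hypothesis of
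Lemma~\ref{one-scale}, so $\kappa(U)\le1$.

Let $I$ be an interval with $b'_I\ne0$, and let $I'$ be the smallest interval
containing the runs which contribute to $b'_I$. Then $I$ contains the middle
part of every omitted cell in $I'$, so $|I'|\le Cp_0|I|$. The Lipschitz estimate
and (2) give
\[
 \|b'_I\|_2^2\le\|b_{I'}\|_2^2\le C\|(y-c)_{I'}\|_2^2\le C'\e_0|I| ,
\]
where $C'$ depends only on $r_1$, $r'$, and $p_0$. By
Corollary~\ref{perturb}(2), with $\Sc=\{0\}$, we can choose $\e_0$ so that
$\kappa(b')<1$. Now apply Lemma~\ref{feedback}.
\end{proof}

\begin{definition}
Let $a\in M_n(\A_0)$ and $\Lambda\ge1$, and put $w(i,l)=\|a_{il}\|_2^2$. An
entry of length $d=l-i>0$ has \textit{weight} $w(i,l)/d$, and is
\textit{visible} from a point $x$ in the same copy of $\ZZ$ if
$|x-l|\le\Lambda d$. The \textit{$\Lambda$-height} of $a$ is the supremum over
$x$ of the total weight visible from $x$.
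\end{definition}

If $a$ is a contraction, the row and column sums of $w$ are at most $n$.

\begin{lemma}\label{height}
Given $n$ and $r<1$, there is a $\Lambda$ such that $\kappa(a)\le1$ for every
$a\in M_n(\A_0)$ of finite $\Lambda$-height with $\|a\|\le r$.
\end{lemma}

\begin{proof}
Take $\e_0,p_0,r_2$ from Lemma~\ref{far} for $r_1=2r/(1+r^2)$, and let $C_r$ be
a Hilbert--Schmidt Lipschitz constant for $\phi$ on the ball of radius $r_1$.
Choose $\e>0$ and $N\ge5$ with $C_r^2(\e+4n/N)\le\e_0$, and put
$\Lambda=100p_0N$.

Let $\Sc_h$ consist of the matrices of norm at most $r$ and height at most $h$.
This class is closed under countable direct sums, and $\Sc_0$ consists of
diagonal matrices. So it suffices to assume that $\kappa\le1$ on $\Sc_{h'}$,
where $h'=\max(h-\e,0)$, and to prove that $\kappa(a)\le1$ for $a\in\Sc_h$. We
describe the construction in one copy of $\ZZ$; all estimates are uniform.

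\smallskip\noindent\textit{The scale.}
Let $s(x)$ be the largest integer $s\ge1$ such that the entries of length at
least $s$ visible from $x$ have total weight at least $\e$. Put $s(x)=1$ if
there is no such integer. Define
\[
 \sigma(x):=\min_y\big(s(y)+|x-y|/\Lambda\big).
\]
Then $1\le\sigma\le s$, the function $\sigma$ is $\Lambda^{-1}$-Lipschitz, and
$\sigma=1$ outside a finite interval.

If an entry of length $d\le\sigma(l)/3$ is visible from $x$, then
$\sigma(l)\le\sigma(x)+d$, so $d<s(x)$. Thus compressing $a$ to blocks of
diameter at most $\sigma/3$ produces an element of $\Sc_{h'}$.

Call an entry \textit{long} if $d>2\sigma(l)$. Fix $x$, and let $y$ attain the
minimum defining $\sigma(x)$. A long entry with $i<x\le l$ has
$\sigma(x)<d/2+d/\Lambda$. Hence it is visible from $y$ and has length greater
than $s(y)$. Such entries therefore have total weight at most $\e$. Summing over
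$x\in I$ gives
\begin{equation}\label{long}
 \sum\{w(i,l): i,l\in I,\ (i,l)\text{ long}\}\le\e|I| .
\end{equation}

\smallskip\noindent\textit{The partitions.}
Fix large integers $q,p,m$ and put $\mu=1/(100pm)$. For $0\le k\le q$ let
$\sigma_k=\max(1,\mu^{k+1}\sigma)$. Tile $\ZZ$ from the left by intervals
$[x,x+\lfloor\sigma_k(x)\rfloor)$, the tiles of level $k$. Over $p+2$
consecutive tiles, $\sigma_k$ varies by a factor of at most $2$.

Number the tiles of each level consecutively, and fix a residue $j$ modulo $p$.
Delete all tiles, of all levels, whose number is congruent to $j$. Let $F$ be
what remains of a finite interval containing the support of $a$, and put
$a^j=FaF$. By \eqref{average},
\begin{equation}\label{deletion}
 \|a-\avg_ja^j\|\le2\sqrt{(q+1)/p}.
\end{equation}

A \textit{$k$-run} is a maximal interval avoiding the deleted tiles of levels at
most $k$. For a $k$-run $B$, put $m_B=\min_B\sigma_k$. Then $|B|\le2pm_B$, and
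$B$ is flanked on each side by a deleted tile of length at least $m_B/4$. Let
$\Q_k$ be the partition consisting of the $k$-runs with $m_B\ge2$, with all
other points as singletons, and let $E_k$ be its block diagonal compression.
Each $\Q_{k+1}$ refines $\Q_k$, and all the blocks have diameter at most
$\sigma/3$. For $k<q$ define
\[
 c=E_{k+1}a^j,\qquad b=\phi_{-E_ka^j}(a^j),\qquad a^{j,k}=\phi_c(b).
\]
These are upper triangular and supported on $F$. Moreover $c\in\Sc_{h'}$,
$\|b\|\le r_1$, and $b$ is strictly block upper triangular for $\Q_k$.

We compare $a^{j,k}$ with $a^j=\phi_{E_ka^j}(b)$ on an interval $I$. Put
$Z_k=(E_k-E_{k+1})a^j$, and let $3I$ be the concentric triple of $I$. If
$I\cap F$ lies in one block of $\Q_k$, then $(a^j-a^{j,k})_I=(Z_k)_I$. If all
blocks meeting $I$ have length at most $|I|$, the Lipschitz estimate gives
$\|(a^j-a^{j,k})_I\|_2\le C_r\|(Z_k)_{3I}\|_2$.

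In the remaining case $I$ meets a run $B$ longer than itself and contains one of
its flanks. Then $|I|/2p<\mu^{k+1}\sigma(x)\le8|I|$ at some $x\in I$. This
forces $\sigma$ to vary by a factor of at most $2$ on $I$, so it can happen for
at most one $k$. Since the $Z_k$ occupy disjoint sets of entries,
$\sum_k\|(a^j-a^{j,k})_I\|_2^2\le C|I|$. Together with \eqref{deletion}, this
gives
\begin{equation}\label{window}
 \nu\big(a-\avg_{j,k}a^{j,k}\big)\le C\big(q^{-1/2}+(q/p)^{1/2}\big),
\end{equation}
where $C$ depends only on $n$ and $r$.

Fix $j$ and $k$. Call $B\in\Q_k$ \textit{large} if it contains a block of
$\Q_{k+1}$ which is not a singleton. In that case $m_B\ge1/\mu$, and its
subblocks have length at most $\beta_B:=4p\mu m_B$. Put
$\delta_B=\lfloor m_B/12\rfloor$, so that $\delta_B\ge m\beta_B$. On
$\ell^2(F)$, let $V$ and $W$ translate each large $B$ by $\delta_B$ to the left
and to the right respectively, and fix all other points. The intervals
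$\tilde B$ obtained by extending the large $B$ by $\delta_B$ on each side are
disjoint, and contain no other points of $F$. So $V$ and $W$ are isometries.
Form $U$ and $b'$ as in Lemma~\ref{feedback}. We estimate them in turn.

\smallskip\noindent\textit{The matrix $b'$.}
A nonzero entry of $b$ crosses the flanks of any runs of $\Q_k$ in which its
ends lie. So its length is at least $\sigma_k(l)/8$, and the translations reduce
this length by at most two thirds. Thus $b'$ is upper triangular, and the
lengths of its entries are at least a fixed positive multiple of $\sigma$.

The blocks of $\Q_k$ and the intervals $\tilde B$ have length at most $\sigma$.
We can therefore divide $\ZZ$ into cells which split none of them, so that the
cell beginning at $x$ has length between $N\sigma(x)$ and $2N\sigma(x)$. By the
choice of $\Lambda$, these cells satisfy the requirements of Lemma~\ref{far},
and its condition (1) holds.

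Let $E$ be the compression to the cells and let $I$ be a union of cells. An
entry of $a-Ea$ which is not long lies in one of the first $4\sigma(x)$ columns
of a cell beginning at some $x$. So by the Lipschitz estimate and \eqref{long},
\[
 \|(b'-Eb')_I\|_2^2\le C_r^2\|(a-Ea)_I\|_2^2\le C_r^2(\e+4n/N)|I|\le\e_0|I| .
\]
Hence $\kappa(b')\le r_2$.

\smallskip\noindent\textit{The matrix $U$.}
Since $\delta_B\ge\beta_B$, the matrix $U$ is upper triangular. Off the large
blocks it is diagonal. Assign each subblock of a large $B$ to one of $m$
families, according to the residue of $\lfloor x/\beta_B\rfloor$ modulo $m$,
where $x$ is its left end. Then $U$ is the sum of its diagonal part off the
large blocks and $m$ contractions $U^t$, one for each family. These summands
occupy disjoint sets of rows and disjoint sets of columns.

The first corner $c^t$ of $U^t$ belongs to $\Sc_{h'}$. The other entries of
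$U^t$ which come from $B$ lie in $\tilde B$ and have length at least
$\delta_B/2$. An interval $J$ contains at most $3|J|/m+6\beta_B$ points of $B$
from a given family, and likewise for their translates. So if $I$ contains one
of these entries, then $|I\cap\tilde B|\ge m\beta_B/2$, and such entries occupy
at most $30|I\cap\tilde B|/m$ columns of $I\cap\tilde B$. Therefore
$\nu(U^t-(c^t\oplus0))^2\le30n/m$. Apply Corollary~\ref{perturb}(2) to the class
$\Sc_{h'}\oplus0$. For any $\eta>0$ we get $\kappa(U)\le1+\eta$ once $m$ is
large enough.

\smallskip
If also $(1+\eta)r_2<1$, then Lemma~\ref{feedback} gives
$\kappa(a^{j,k})\le1+\eta$. Let $q$, $p/q$, and $m$ tend to infinity. By
\eqref{window} and Corollary~\ref{perturb}(1), $\kappa(a)\le1$.
\end{proof}

\begin{theorem}\label{product}
We have $\kappa(a)=\|a\|$ for all $a\in M_n(\A_0)$. Consequently every
contractive representation of a countable product $\prod_kT_{N_k}$ is completely
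contractive.
\end{theorem}

\begin{proof}
The second statement follows from the first, since compression maps $\A_0$ onto
the product, with completely isometric lifts. Let $\|a\|\le r<1$, and take
$\Lambda$ from Lemma~\ref{height}. We shall approximate $a$ in $\nu$ by averages
of matrices with $\kappa\le1$. Again we work in one copy of $\ZZ$.

Fix $p\ge3$. For $0\le j\le p-2$, the $j$-th \textit{grid} has as its intervals
of level $k\ge0$ the translates of $[0,p^k)+j(p^k-1)/(p-1)$ by $p^k\ZZ$. Within
a grid the intervals are nested. The level $k$ endpoints of different grids are
at least $p^{k-1}$ apart. So an interval of length at most $p^{k-1}$ lies inside
a level $k$ interval in all but at most one of the grids.

Fix a grid. For $J$ of level $k$, let $\omega(J)$ be $p^{-k}$ times the sum of
$w(i,l)$ over the entries with $p^{k-1}\le l-i<p^k$ and
$\operatorname{dist}(l,J)\le4\Lambda p^k$. Let
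$h(J)=\sum_{J'\supseteq J}\omega(J')$, which is a finite sum. With
$C_1=n(8\Lambda+2)^2$, the bound on column sums gives
$\sum_{J\subseteq I}\omega(J)|J|\le C_1|I|$ for each grid interval $I$. Thus
$\omega\le C_1$, and if $I^\uparrow$ is the parent of $I$, then
\begin{equation}\label{carleson}
 \avg_{x\in I}\big(h(\{x\})-h(I^\uparrow)\big)\le C_1 .
\end{equation}

Fix integers $M\ge2C_1$ and $0\le c<M$. The \textit{generation} of $J$ is
$\lfloor(h(J)+c)/M\rfloor$. For $t\ge1$, a \textit{top} of generation $t$ is a
maximal grid interval of generation $t$, and $\ZZ$ is the top of generation $0$.
The \textit{class} $B$ of a top of generation $t$ consists of its points of
generation $t$. The rest of the top is a union of tops of generation $t+1$. By
\eqref{carleson}, for $t\ge1$ the class fills at least half of its top. Let
$a^{j,c}$ be the block diagonal compression of $a$ to the classes.

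We claim that $\kappa(a^{j,c})\le1$. It is enough to treat the classes of even
generation and those of odd generation separately. Let $\tilde B$ consist of the
points of generation $t$ or $t+1$ in the top of $B$. For a fixed parity the sets
$\tilde B$ are disjoint. Number each one consecutively and place it in its own
copy of $\ZZ$. Moving them back is a contractive homomorphism, so by
Lemma~\ref{height} we need only bound the heights of the renumbered matrices.

Renumbering decreases distances between points of $B$ by a factor of at most
$2$. Given a point $x$ of the new copy, let $x'$ be the nearest point of $B$. If
an entry in $B$ is visible from $x$, then $|x'-l|\le4\Lambda(l-i)$ in the old
numbering. So the entry is counted in $\omega(J)$ for a grid interval $J$ which
contains $x'$ and lies in the top of $B$. The sum of these $\omega(J)$ is at
most $M+C_1\le2M$. The new height is therefore at most $4pM$, and the claim
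follows.

Now let $I$ be any interval. For all but at most one grid, $I$ lies in a grid
interval $J$ with $|J|\le p^2|I|$. The points of $J$ having the same generation
as $J$ all lie in one class. A point $x\in J$ has a different generation for at
most a fraction $(h(\{x\})-h(J)+1)/M$ of the values of $c$. Using
\eqref{carleson} and the bounds on the row and column sums of $w$, we obtain
\[
 \nu\big(a-\avg_{j,c}a^{j,c}\big)^2\le\frac n{p-1}+\frac{2n(C_1+1)p^2}{M}.
\]
This is small when first $p$ and then $M$ are large. By
Corollary~\ref{perturb}(1), $\kappa(a)\le1$.
\end{proof}

\begin{theorem}\label{main}
Let $\N$ be a nest on a separable Hilbert space $\Hs$. Every contractive
representation $\rho$ of $\T{\N}$ on a Hilbert space $\K$ is completely
contractive. Equivalently, there is a $*$-representation $\pi$ of $B(\Hs)$ on a
space containing $\K$ such that $\rho(x)=P_\K\pi(x)|_\K$ for all $x\in\T{\N}$.
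\end{theorem}

\begin{proof}
The equivalence is Arveson's theorem \cite{A1}. Suppose first that $\N$ is
atomic, and let $a\in M_n(\T{\N})$ be a strict contraction. Let $c$ be its
compression to the atoms, and put $b=\phi_{-c}(a)$, which vanishes on the atoms.
By Lemma~\ref{feedback} with $V=W=1$, it suffices to show that
$\kappa(b)=\|b\|$.

Choose an orthonormal basis for each atom, and order the resulting basis of
$\Hs$ compatibly with $\N$. Then $b$ is upper triangular, and all upper
triangular operators belong to $\T{\N}$. Given $\e>0$, we can partition the
basis into finite sets $X_1,X_2,\dots$, growing so rapidly that $b$ is within
$\e$ of its block tridiagonal part. Merge the $X_k$ in consecutive groups of
$p$, and average the block diagonal compressions of $b$ over the $p$ choices of
starting point. The result is within $2\e+2(1+\e)/p$ of $b$. Each compression is
a matrix over a subalgebra isomorphic to a product $\prod T_{N_k}$. So
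Theorem~\ref{product} gives $\kappa(b)=\|b\|$.

Now let $P_c\ne0$. Let $\fA_\N$ be the image of $\ell^\infty(\T{\N})$ in
$\ell^\infty(B(\Hs))/c_0(B(\Hs))$. By passing to an ultrapower of $\rho$, it
suffices to treat contractive representations of $\fA_\N$.

Davidson's Similarity Theorem \cite{D1} says that an order isomorphism of nests
which preserves the ranks of differences is implemented by invertible operators
arbitrarily close to unitaries. Applied to $\N$ and $w^{1/2}\N$, it shows that
each positive invertible $w$ is a norm limit of operators $g^*g$ with $g$
invertible in $\T{\N}$. Hence $\fA_\N$ has factorization. It also shows that, up
to a unitary equivalence of $\fA_\N$, we may replace the continuous part of $\N$
by its infinite ampliation. Then $\T{\N}$ contains a copy of $B(\ell^2)$ with
unit $P_c$ and matrix units $e_{ij}$.

Let $\rho$ be a maximal representation of $\fA_\N$, with a positive extension
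$\Phi$. Every unitary in $B(\ell^2)$ is a product of four symmetries \cite{HK}.
So \eqref{symmetry}, and the remark following it, show that $\Phi$ is a bimodule
map over this copy of $B(\ell^2)$. Since
$xe_{11}\otimes\xi=xe_{1j}\otimes\rho(e_{j1})\xi$ for every $j$, the span of the
vectors $xe_{11}\otimes\xi$ is roomy. By Theorem~\ref{split},
$\rho=\pi\oplus\rho_0$, where $\pi$ extends to a $*$-representation and
$\rho_0(e_{11})=0$. As $P_c$ is equivalent to $e_{11}$, we have $\rho_0(P_c)=0$.

Thus $\rho_0(x)=\rho_0(P_axP_a)$. The algebra $P_a\fA_\N P_a$ is a complete
quotient of $\ell^\infty(\T{P_a\N})$. This in turn is a complete quotient of the
atomic nest algebra obtained by placing countably many copies of $P_a\N$ end to
end. So $\rho_0$ is completely contractive by the first part of the proof, and
we are done.
\end{proof}

\section{Notes on Quotients and Factorization}

A contractive representation of a quotient algebra lifts to the algebra itself.
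Since Theorem~\ref{main} requires no continuity, it therefore applies to
quotients with their usual matrix norms.

\begin{corollary}\label{quotients}
If $\mathcal J$ is a closed two-sided ideal of $\T{\N}$, then every contractive
homomorphism of $\T{\N}/\mathcal J$ into an operator algebra is completely
contractive.
\end{corollary}

This includes the quotient by the compact operators, as well as the quotients by
the strong radical and by the maximal ideals described in \cite{O}.

The theorem also says something about finite matrices. Blecher and Paulsen
\cite{BP} showed that $\kappa(a)<1$ if and only if
$a=\alpha_0D_1\alpha_1\cdots D_m\alpha_m$, where the $\alpha_i$ are strictly
contractive scalar matrices and the $D_i$ are diagonal matrices with entries in
the unit ball of the algebra. By \cite{MM} such factorizations exist over each
$T_N$. We can now say that their complexity does not depend on $N$.

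\begin{corollary}
For each $n$ and $r<1$ there is an $m$ such that, for every $N$, every
$a\in M_n(T_N)$ with $\|a\|\le r$ has a factorization of this form with at most
$m$ diagonal factors, each of size at most $m$.
\end{corollary}

\begin{proof}
Otherwise choose a counterexample $a_m$ for each $m$. By Theorem~\ref{product}
the sequence $(a_m)$ has a factorization over the product algebra. Its
coordinates factor all the $a_m$ with the same number and size of factors, a
contradiction.
\end{proof}

The argument gives no explicit bound for $m$, and it would be interesting to
find one.

\end{document}
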